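\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{known}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Two conjugate elements with large fixed point spaces generate a classical group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A good element of a finite classical group of dimension $2n$ fixes an $n$-space pointwise, and its order involves a primitive prime divisor for dimension $n$. Praeger, Seress and Yal\c{c}\i nkaya showed that two random conjugates of such an element generate the group (or an orthogonal subgroup, for symplectic groups in even characteristic) with probability bounded away from zero. We give a short proof that treats the classical types together and places no restriction on the field. It describes the two conjugates by almost uniformly distributed $n\times n$ matrices, on which the large irreducible maximal subgroups impose linear conditions. We also make two necessary corrections to the original statement.
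\end{abstract}

\section{Introduction}

The recognition algorithm of \cite{DLLO} builds a classical subgroup from two conjugate elements with large fixed point spaces. Its analysis rests on a theorem of Praeger, Seress and Yal\c{c}\i nkaya \cite[Theorem 1]{PSY}, and our purpose is to prove that theorem briefly.

Let $G=X_{2n}(q)$, where $X\in\{\SL,\SU,\Sp,\SO^\eps\}$ and $n\ge2$. As in \cite{PSY}, $n$ is odd for $\SU$, even for $\Sp$, and even and at least $4$ for $\SO^\eps$. The natural module is $V=K^{2n}$, where $k:=|K|$ is $q^2$ for $\SU$ and $q$ otherwise. Put $\Omega=\Omega^\eps_{2n}(q)$ if $X=\SO^\eps$, and $\Omega=G$ otherwise. A \emph{primitive prime divisor} of $k^n-1$ is a prime $r$ modulo which $k$ has order $n$. Note that $r>n$.

\begin{definition}\label{def}
An element $t\in G$ is \emph{good} if its fixed point space has dimension $n$ and its order $o(t)$ is as follows.
\begin{itemize}
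\item[(i)] If $n=2$, then $o(t)=(q+1)/(2,q-1)$.
\item[(ii)] If $n\ge3$, then $o(t)$ is a multiple of a primitive prime divisor of $k^n-1$ (of $9$, if $(n,k)=(6,2)$). Also $o(t)$ divides $(q^n-1)/(q-1)$ for $\SL$, $(q^n+1)/(q+1)$ for $\SU$, and $q^{n/2}+1$ for $\Sp$ and $\SO^\eps$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $t\in G$ be good, let $t'$ be a uniformly random conjugate of $t$, and put $H=\langle t,t'\rangle$. Let $P(t)$ be the probability that
\begin{itemize}
\item[(a)] $H\ge\Omega$, if $(X,q)\ne(\Sp,\text{even})$;
\item[(b)] $H$ is a natural subgroup $\Omega^\pm_{2n}(q)$, if $(X,q)=(\Sp,\text{even})$.
\end{itemize}
Then $P(t)>1/13$, except in finitely many groups $G$, all with $n<20$. Consequently there is an absolute constant $c>0$ such that, in every group $G$, we have $P(t)>c$ whenever even one conjugate $t'$ has the stated property.
\end{theorem}

\begin{remark}
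(a) Theorem~\ref{main} includes two corrections, without which \cite[Theorem 1]{PSY} is false. First, $\Omega^\eps_{2n}(q)$ must replace $\SO^\eps_{2n}(q)$, because an element of odd order lies in the former. Secondly, some exceptions must be allowed. In $\Sp_4(3)$ the non-central involutions are good, and two of them generate a dihedral group. The proof in \cite{PSY} deals with small cases by taking the minimum of their probabilities, which presupposes that none is zero. We do not list the finitely many cases with $P(t)=0$.

(b) The hypothesis $q\ge4$ made for $\SL$ in \cite{PSY} is not needed. Our estimates also cover each small $n$ as $q\to\infty$.

(c) The closest later work is by Glasby, Niemeyer and Praeger \cite{GNP}. They allow the two fixed point spaces to have different dimensions, and obtain explicit bounds when $\dim V>8$. Their bounds show that $P(t)>0$ for $n\ge5$ and $(n,k)\ne(6,2)$. We use no result of \cite{PSY} or \cite{GNP}, and we do not reproduce their finer numerical estimates.
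\end{remark}

Following \cite{PSY}, we estimate separately
\[
p_1=\Prob(H\text{ is reducible}),\qquad p=\Prob(H\text{ is irreducible and }H\ne\Omega).
\]
Write $\theta_j=\prod_{i=1}^j(1-k^{-i})$ and $\theta=\lim_j\theta_j$, so that $\theta_j>\theta>0.288$.

\begin{theorem}\label{red}
Let $q^n>100$. Then $1-p_1\ge\theta^2-150k^{-n}$ if $X=\SL$, and $1-p_1\ge\theta-150k^{-n}$ otherwise.
\end{theorem}

\begin{theorem}\label{irr}
Let $t\in\Omega$ and $(X,q)\ne(\Sp,\text{even})$. Then $p\to0$ as $q^n\to\infty$, uniformly in $G$ and $t$. Moreover $p<10^{-3}$ if $n\ge20$.
\end{theorem}

\subsection{Proof strategy}

Both \cite{PSY} and \cite{GNP} work through Aschbacher's nine classes of maximal subgroups one at a time. In \cite{PSY} this means finding, type by type, the classes and centralisers of good elements in each maximal subgroup. The proof in \cite{GNP} also uses classifications of linear groups containing elements whose orders involve primitive prime divisors. We keep Aschbacher's theorem, and the bounds of Liebeck and H\"as\"a used in \cite{PSY}, but we never compute a class or a centraliser in a maximal subgroup. Three arguments take the place of those computations.

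\begin{enumerate}
\item Averaging over a spread shows that $H$ is often irreducible (Lemma~\ref{spread} and Section~\ref{sec:c1}).
\item An irreducible pair $(t,t')$ is described by two $n\times n$ matrices $B,B'$ (Section~\ref{sec:good}). An extension field, a subfield or an additional form imposes linear equations on them, and the equations do not depend on the type of $G$ (Section~\ref{sec:large}).
\item The element $t^{n!}$ has the same invariant subspaces as $t$, and this rules out most decompositions of $V$ (Section~\ref{sec:dec}). The subgroups that remain can be counted by their orders alone (Section~\ref{sec:small}), as in the method of Kantor and Lubotzky \cite{KLu}.
\end{enumerate}

Essentially the bound in Lemma~\ref{spread} was proved by Glasby, Ihringer and Mattheus \cite{GIM}, using the spectrum of the $q$-Kneser graph. Our proof instead adapts Katona's averaging method, which Greene and Kleitman \cite{GK} applied to spreads. The criterion in Lemma~\ref{crit}, and the count of matrix pairs with $1-BB'$ invertible, are related to the work of \cite{GNPk} on the linear case. The dichotomy for invariant subspaces behind Lemma~\ref{crit} is in \cite{PSY}.

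\section{Preliminary results}

\emph{From now on $q^n>100$}, which excludes only finitely many groups. We call $X=\SL$ the \emph{linear case} and the others the \emph{form cases}. Let $I$ be the full isometry group of $V$, and $I(S)$ that of a non-degenerate subspace $S$. In the linear case these are $\GL(V)$ and $\GL(S)$, with $S$ arbitrary. For use in Theorem~\ref{main}(b), we also admit $G=\Omega=\Omega_4^-(q)$ with $q$ even in Sections~\ref{sec:good} and~\ref{sec:c1}.

Put $\kappa=2$ for $\SL$ and $\SU$, and $\kappa=1$ otherwise. Then $q^{\kappa n^2}$ equals $k^{2n^2}$ in the linear case and $k^{n^2}$ in the form cases. The standard order formulae show that each of $\GL_m(q)$, $\GU_m(q)$, $\Sp_m(q)$, $\Or^\pm_m(q)$ has order between $\frac14q^d$ and $3q^d$, where $d=m^2$, $m^2$, $m(m+1)/2$, $m(m-1)/2$ respectively. Hence, for $n$-spaces $S_1,S_2$ as above,
\begin{equation}\label{orders}
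\frac{|I|}{|I(S_1)|\,|I(S_2)|}\ge\frac{q^{\kappa n^2}}{36}.
\end{equation}
The set $\mathcal G$ of all $n$-subspaces of $V$ has size $k^{n^2}\theta_{2n}/\theta_n^2<k^{n^2}/\theta$.

\begin{lemma}\label{spread}
Let $\mathcal W\subseteq\mathcal G$ have size $\alpha|\mathcal G|>0$. Two independent uniformly random members of $\mathcal W$ are complementary with probability at least $\theta\,(1-1/(\alpha k^n))$.
\end{lemma}

\begin{proof}
We may assume that $\alpha k^n>1$. Regard $V$ as a $2$-dimensional space over the field of order $k^n$. Its $N=k^n+1$ one-dimensional subspaces are pairwise complementary members of $\mathcal G$. Apply a random element of $\GL(V)$ to them, and let $y$ be the number of images that lie in $\mathcal W$.

Let $\beta$ be the proportion of ordered complementary pairs in $\mathcal G$ that have both members in $\mathcal W$. As $\GL(V)$ is transitive on such complementary pairs, $y$ has mean $\alpha N$ and $y(y-1)$ has mean $\beta N(N-1)$. Since the variance of $y$ is non-negative, $\beta(N-1)\ge\alpha(\alpha N-1)$, and so $\beta/\alpha^2\ge1-1/(\alpha k^n)$. Each $n$-space has $k^{n^2}$ complements, so the required probability is $(\beta/\alpha^2)\,k^{n^2}/|\mathcal G|$.
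\end{proof}

Here are the general results on maximal subgroups that we quote. Parts (ii)--(iv) depend on the classification of finite simple groups.

\begin{known}\label{max}
Let $\Omega$ be as in the Introduction, with $(X,q)\ne(\Sp,\text{even})$. Let $M$ be a maximal subgroup of $\Omega$, and put $\overline M=M/Z(\Omega)$.

{\rm(i) (Aschbacher \cite{A}; see \cite[Theorem 1.2.1 and Chapter 4]{KL}.)} The group $M$ lies in one of the following classes, and has the property shown.
\begin{itemize}
\item[$\C_1$:] $M$ is reducible.
\item[$\C_2$:] $M$ permutes the summands of $V=V_1\oplus\dots\oplus V_\ell$, where $\ell\ge2$ and the $V_i$ have equal dimension. In the form cases they are non-degenerate if $\ell>2$.
\item[$\C_3$:] $M$ normalises a field $L$, with $K<L\subseteq\End(V)$, of prime degree $s\mid 2n$ over $K$.
\item[$\C_4,\C_7$:] $n\ge3$, and $M$ preserves $V=V_1\otimes\dots\otimes V_\ell$, possibly permuting the factors, where $\ell\ge2$ and each $\dim V_i\ge2$.
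\item[$\C_5$:] $M\le K^\times\GL(V_0)$, where $V_0$ is a $K_0$-form of $V$ (the $K_0$-span of a basis) for a maximal subfield $K_0<K$.
\item[$\C_6$:] $2n=2^j$ and $|\overline M|\le2^{2j}|\Sp_{2j}(2)|$.
\item[$\C_8$:] $X=\SL$, and $M$ preserves up to scalars a non-degenerate alternating, symmetric or hermitian form.
\item[$\C_9$:] $\overline M$ is almost simple, and $M$ lies in none of the classes above.
\end{itemize}

{\rm(ii) (Liebeck \cite{L}; see \cite[Theorem 5.2.4]{KL}.)} If $M\in\C_9$, then $|\overline M|<k^{6n}$, or $\overline M$ is alternating or symmetric of degree $2n+1$ or $2n+2$.

{\rm(iii) (H\"as\"a \cite[Theorem 1.1]{H}.)} The number of conjugacy classes of maximal subgroups of $\Omega$ is less than $2(2n)^{5.2}+2n\log_2\log_2k$, and so less than $(2n)^6\log_2k$.

{\rm(iv) (Bray, Holt and Roney-Dougal \cite[Section 8.2]{BHR}; Kleidman \cite{K}.)} If $n\le6$ and $M\in\C_9$, then either $|M|$ is bounded by an absolute constant, or $M$ is covered by Table~\ref{tab}.
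\end{known}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|c}\hline
$\Omega$ & socle of $\overline M$ & order or description & $f$\\ \hline
$\SL_6(q)$, $\SU_6(q)$ & $L_3(q)$, $U_3(q)$ & $O(q^8)$ & 13\\
$\Sp_8(q)$ & $L_2(q)$, $L_2(q^3)$ & $O(q^9)$ & 12\\
$\Omega_8^\pm(q)$ & $L_3(q)$, $U_3(q)$, ${}^3D_4(q^{1/3})$ & $O(q^{28/3})$ & 12\\
$\SL_{10}(q)$, $\SU_{10}(q)$ & $L_m(q)$, $U_m(q)$, $3\le m\le5$ & $O(q^{24})$ & 41\\
$\Sp_{12}(q)$ & $L_2(q)$, $\mathrm{PSp}_4(q)$ & $O(q^{10})$ & 30\\ \hline
$\Sp_4(q)$ & $L_2(q)$ & symmetric cube of $\SL_2(q)$ &\\
$\Omega_8^+(q)$ & $\Omega_7(q)$, $\mathrm P\Omega_8^-(q^{1/2})$ & see the caption &\\ \hline
\end{tabular}
\caption{$\C_9$-subgroups of unbounded order for $n\le6$. The groups in the last line are the images under triality of the stabiliser of a non-singular $1$-space and of a subfield subgroup. The exponent $f$ is defined in Lemma~\ref{good}.}\label{tab}
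\end{table}

\section{Good elements in classical groups}\label{sec:good}

For a good element $t$ write $U=\ker(t-1)$ and $W=\im(t-1)$. Define $U'$ and $W'$ in the same way for $t'$.

\begin{lemma}\label{good}
\begin{itemize}
\item[(i)] We have $V=W\oplus U$, and $t^{n!}$ is irreducible on $W$. Thus both $t$ and $t^{n!}$ have the eigenvalue $1$ with multiplicity $n$, and $n$ other eigenvalues which are simple. If $t$ preserves a non-degenerate reflexive form, then $U=W^\perp$.
\item[(ii)] We have $t^\Omega=t^G=t^I$ and $|t^I|^2/|\Omega|\ge q^f/200$, where $f=2n^2-2n+1$ if $\kappa=2$, and $f=n^2-n$ if $\kappa=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) As $o(t)$ is coprime to $q$, we have $V=W\oplus U$. If $n\ge3$, then $o(t^{n!})$ is divisible by a primitive prime divisor $r$ of $k^n-1$, because $r>n$. If $n=2$, then $q\ge11$, so $o(t^2)$ is a divisor of $q+1$ greater than $2$. In both cases $t^{n!}$ has an eigenvalue of degree at least $n$ over $K$, so it is irreducible on $W$. Finally, if $t$ is an isometry and $u\in U$, then $(u,tv-v)=(tu,tv)-(u,v)=0$ for all $v$.

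(ii) We have $C_I(t)=T\times I(U)$, where $T$ is the centraliser of $A=t|_W$ in $I(W)$. Since $\dim U\ge2$, the group $I(U)$ maps onto $I/\Omega$, and so $t^\Omega=t^I$.

By Schur's lemma $T$ lies in the field $K[A]$ of order $k^n$. In the form cases the adjoint map is an automorphism of this field which inverts $A$, so it has order $2$. Then $T$ lies in the group $\{a: aa^*=1\}$ of order $k^{n/2}+1$. In every case $|T|\le\frac32q^{\kappa n/2}$, and \eqref{orders} gives
\[
\frac{|t^I|^2}{|\Omega|}=\frac{|I:\Omega|\,|I|}{|T|^2|I(U)|^2}\ge\frac{|I:\Omega|}{81}\,q^{\kappa(n^2-n)}.
\]
If $\kappa=2$, then $|I:\Omega|\ge q/2$.
\end{proof}

Let $\E$ be the event that $W\cap W'=U\cap U'=0$.

\begin{lemma}\label{crit}
The group $H$ is irreducible if and only if $\E$ holds, $W'\ne U$ and $W\ne U'$. The same criterion applies to $\langle t^{n!},t'^{\,n!}\rangle$.
\end{lemma}

\begin{proof}
By Lemma~\ref{good}(i), a subspace is invariant under $t$, or under $t^{n!}$, if and only if it lies in $U$ or contains $W$. So a subspace $Z$ is invariant under both generators exactly when $Z\subseteq U\cap U'$, or $Z\supseteq W+W'$, or $W'\subseteq Z\subseteq U$, or $W\subseteq Z\subseteq U'$. As $U,U',W,W'$ all have dimension $n$, the result follows.
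\end{proof}

We now put coordinates on the pairs $(t,t')$. Fix one element of the class $t^I$, call its space $W$ by the name $W_0$, and let $A$ be its restriction to $W_0$. A \emph{frame} is a pair of linear maps
\[
\varphi:W_0\to V,\qquad \psi:V\to W_0,\qquad\text{with }\psi\varphi=1.
\]
In the form cases we require that $\varphi$ be an isometric embedding and that $\psi$ be its adjoint $\varphi^*$.

The group $I$ acts on frames by $(\varphi,\psi)\mapsto(g\varphi,\psi g^{-1})$. This action is transitive (by Witt's theorem in the form cases), so there are $|I|/|I(U)|$ frames. The map $(\varphi,\psi)\mapsto1+\varphi(A-1)\psi$ onto $t^I$ is equivariant. Our probabilities do not change if $t$ is also chosen at random from its class. We may therefore take
\[
t=1+\varphi(A-1)\psi,\qquad t'=1+\varphi'(A-1)\psi'
\]
for two independent uniformly random frames. Then $W=\im\,\varphi$, $U=\ker\psi$, and $\varphi\psi$ is the projection onto $W$ along $U$. Define
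\[
B=\psi\varphi',\qquad B'=\psi'\varphi\qquad\text{in }\End(W_0).
\]
In the form cases $B'=B^*$.

\begin{lemma}\label{coord}
The event $\E$ holds if and only if $1-BB'$ is invertible. Each value of $(B,B')$ with this property has probability either $0$ or $|I(U)|^2/|I|\le36q^{-\kappa n^2}$, and in the linear case the probability is not $0$. In particular, for every $\mathcal B\subseteq\End(W_0)$,
\begin{equation}\label{key}
\Prob(\E\text{ and }B\in\mathcal B)\le36\,|\mathcal B|\,k^{-n^2},
\end{equation}
and the same bound holds for $B'$.
\end{lemma}

\begin{proof}
Consider the maps $\Phi=(\varphi\ \ \varphi'):W_0^2\to V$ and $\Psi=\binom{\psi}{\psi'}:V\to W_0^2$. The event $\E$ says that both are bijective, and
\[
\Psi\Phi=\begin{pmatrix}1&B\\B'&1\end{pmatrix}
\]
has determinant $\det(1-BB')$. This proves the first assertion.

Suppose that $\E$ holds, and that $\Phi_1,\Psi_1$ come from another pair of frames with the same $(B,B')$. Then $g=\Phi_1\Phi^{-1}$ is the unique linear map with $\Phi_1=g\Phi$, and it satisfies $\Psi_1=\Psi g^{-1}$. In the form cases $g$ is an isometry, because the form pulled back along $\Phi$ is determined by the form on $W_0$ and by $(\varphi u,\varphi'v)=(u,Bv)$. So the pairs of frames with this value of $(B,B')$ form one regular $I$-orbit, which has probability $|I|\cdot(|I(U)|/|I|)^2$. The upper bound is \eqref{orders}.

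In the linear case any such value is attained: choose any bijection $\Phi$ and define $\Psi$ by the displayed equation. Finally, for a given $B$ there are at most $k^{n^2}$ values of $B'$ in the linear case and only one in the form cases. This gives \eqref{key}.
\end{proof}

\section{$\C_1$: Reducible subgroups and Theorem~\ref{red}}\label{sec:c1}

\begin{proof}[Proof of Theorem~\ref{red}]
We have $W'=U$ if and only if $B=0$, and $W=U'$ if and only if $B'=0$. By Lemma~\ref{crit} and \eqref{key},
\[
1-p_1\ge\Prob(\E)-72k^{-n^2}\ge\Prob(\E)-k^{-n}.
\]

In the form cases $U\cap U'=(W+W')^\perp$, so $\E$ says just that $W\cap W'=0$. The spaces $W,W'$ are independent and uniform in an $I$-orbit $\mathcal W$ of size $|I|/(|I(W)||I(U)|)$. By \eqref{orders} we have $|\mathcal W|/|\mathcal G|\ge1/144$, and Lemma~\ref{spread} gives $\Prob(\E)\ge\theta-144k^{-n}$.

In the linear case, fix a matrix $B$ with image $R$, and let $B'$ be uniform in $\End(W_0)$. The map $1-BB'$ induces the identity on $W_0/R$, and its restriction to $R$ is uniform in $\End(R)$. So it is invertible with probability $\theta_{\dim R}>\theta$. Hence at least $\theta k^{2n^2}$ values of $(B,B')$ give $\E$. By Lemma~\ref{coord} each has probability $k^{-2n^2}\theta_n^2/\theta_{2n}>\theta k^{-2n^2}$. Thus $\Prob(\E)\ge\theta^2$.
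\end{proof}

\section{$\C_3$, $\C_5$, $\C_8$: Extension fields, subfields and forms}\label{sec:large}

In this section and the next two, $t\in\Omega$ and $\Omega$ is as in Theorem~\ref{max}.

\begin{lemma}\label{large}
The probability that $H$ is irreducible and lies in a member of $\C_3$, $\C_5$ or $\C_8$ is at most $72\,n^3(\log_2k)\,k^{-(n-1)^2/2}$.
\end{lemma}

\begin{proof}
Irreducibility implies $\E$, so by Lemma~\ref{coord} it suffices to count the possible matrices.

\medskip\noindent\emph{Extension fields.} For each prime $s$ fix an irreducible polynomial $h_s$ of degree $s$ over $K$. Suppose that $H$ normalises a field $L$ of prime degree $s\mid2n$, and write $L=K[z]$ with $h_s(z)=0$. Since $s\le n$, both $t^{n!}$ and $t'^{\,n!}$ centralise $z$. So $z$ preserves $W,U,W',U'$ and commutes with the two projections. In particular $s\mid n$.

Put $a=\psi z\varphi$ and $a'=\psi'z\varphi'$. These commute with $A^{n!}$, so they are roots of $h_s$ in the field $K[A]$, and there are at most $s^2$ choices for $(a,a')$. Moreover
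\[
aB=\psi z\varphi'=Ba'.
\]
This says that $B$ is a linear map between two spaces of dimension $n/s$ over a field of order $k^s$. It has $k^{n^2/s}$ solutions. Summing over $s$ gives at most $n^3k^{n^2/2}$ matrices $B$, and so probability at most $36n^3k^{-n^2/2}$.

\medskip\noindent\emph{Subfields.} Suppose that $H\le K^\times\GL(V_0)$. Put $k_0=|K_0|$ and $\rho=k/k_0\ge k^{1/2}$. If $\lambda t\in\GL(V_0)$, then $\lambda$ is the only repeated eigenvalue of a matrix over $K_0$, so $\lambda\in K_0$. Hence $t$, and likewise $t'$, lies in $\GL(V_0)$, and both projections preserve $V_0$. It follows that $Z=\varphi^{-1}(V_0)$ and $Z'=\varphi'^{-1}(V_0)$ are $A$-invariant $K_0$-forms of $W_0$, and that
\[
BZ'\subseteq Z.
\]
For given $(Z,Z')$ this has $k_0^{n^2}$ solutions $B$.

Since $A$ is irreducible, distinct $A$-invariant $K_0$-forms meet trivially. So there are at most $(k^n-1)/(k_0^n-1)\le2\rho^n$ of them. The pairs $(\lambda Z,\lambda Z')$ with $\lambda\in K^\times$, of which there are $(k-1)/(k_0-1)\ge\rho$, all give the same solutions. We thus obtain at most
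\[
4\rho^{2n-1}k_0^{n^2}=4\rho^{-(n-1)^2}k^{n^2}
\]
matrices $B$. There are at most $\log_2k$ choices for $K_0$, so the probability is at most $144(\log_2k)\,k^{-(n-1)^2/2}$.

\medskip\noindent\emph{Forms.} Here $X=\SL$. Suppose that $H$ preserves up to scalars a non-degenerate reflexive $\sigma$-sesquilinear form $\beta$, where $\sigma^2=1$. If $t$ multiplies $\beta$ by $\lambda$, then $t$ acts on the $n$-dimensional space $V/U^\perp$ as the scalar $\lambda^\sigma$. Since $1$ is the only repeated eigenvalue, $\lambda=1$. Thus $t$ and $t'$ are isometries, $U=W^\perp$ and $U'=W'^\perp$. The pull-backs $\beta_1,\beta_2$ of $\beta$ along $\varphi,\varphi'$ are non-degenerate and $A$-invariant, and
\[
\beta_1(u,Bv)=\beta(\varphi u,\varphi'v)=\beta_2(B'u,v).
\]
So $B'$ is determined by $B$ together with the pair $(\beta_1,\beta_2)$, taken up to a common scalar.

An $A$-invariant $\sigma$-sesquilinear form $\beta_i$ on $W_0$ is determined by the linear form $\beta_i(\,\cdot\,,w)$, for any fixed $w\ne0$. So there are at most $k^n$ of them. With two choices for $\sigma$, we obtain at most $2k^{2n}k^{n^2}/(k-1)\le4k^{n^2+2n-1}$ values of $(B,B')$. Each has probability at most $36k^{-2n^2}$, giving a total of at most $144k^{-(n-1)^2}$.

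\medskip
Adding the three bounds, and using $n^3\ge8$, proves the lemma.
\end{proof}

\section{$\C_2$, $\C_4$, $\C_7$: Direct sums and tensor products}\label{sec:dec}

Call a member of $\C_2$ \emph{monomial} if $\ell=2n$.

\begin{lemma}\label{dec}
If $H$ is irreducible, then it lies in no member of $\C_4$ or $\C_7$, and in no non-monomial member of $\C_2$.
\end{lemma}

\begin{proof}
Suppose otherwise. In each case $\ell\le n$, so $t^{n!}$ and $t'^{\,n!}$ induce the trivial permutation on the $V_i$. For $\C_2$ this contradicts Lemma~\ref{crit}.

In the other cases $n\ge3$ and $t^{n!}=a\otimes b$, where $a$ and $b$ have degree at least $2$. Suppose that $a$ has a repeated eigenvalue $\lambda$. For each eigenvalue $\mu$ of $b$, the eigenvalue $\lambda\mu$ of $t^{n!}$ is repeated, so it equals $1$. Then all eigenvalues of $b$ coincide, and $t^{n!}$ has no simple eigenvalue, contrary to Lemma~\ref{good}(i). So the eigenvalues of $a$, and similarly those of $b$, are simple. The multiplicity of $1$ in $a\otimes b$ is then at most the smaller of the two degrees. This is at most $\sqrt{2n}<n$, again a contradiction.
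\end{proof}

\section{$\C_6$, $\C_9$ and monomial subgroups}\label{sec:small}

\begin{lemma}\label{small}
The probability that $H$ lies in a monomial subgroup or a member of $\C_6$ or $\C_9$ is at most
\[
200\,(2n)^6(\log_2k)\left((2n)^{2n+4}q^{-\kappa(n-1)^2}+\eta\right),
\]
where $\eta=2n\,q^{-\max\{1,\,\kappa(n^2-7n)\}}$ if $n\ge7$, and $\eta=O(q^{-1})$ if $n\le6$.
\end{lemma}

\begin{proof}
By Lemma~\ref{good}(ii), the probability that $t$ and $t'$ both lie in some one conjugate of a maximal subgroup $M$ is at most
\[
|\Omega:M|\left(\frac{|M|}{|t^I|}\right)^2\le200\,|M|\,q^{-f}.
\]
In view of Theorem~\ref{max}(iii), it suffices to show that $|M|q^{-f}$ is at most one of the two terms in the large bracket whenever $M$ contains a good element. Note that $|Z(\Omega)|\le2n$.

If $M$ is monomial, then $X\ne\Sp$. Here $|M|\le(2n)!\,(q+1)^{2n-1}$ for $\kappa=2$, and $|M|\le(2n)!\,2^{2n}$ for $\kappa=1$. If $M\in\C_6$, then $|M|\le(2n)^{2j+4}$ with $j\le n$. If $\overline M$ is alternating or symmetric of degree at most $2n+2$, then $|M|\le2n\,(2n+2)!$. In each case $|M|\le(2n)^{2n+4}q^{(\kappa-1)(2n-1)}$, which gives the first term.

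Let $M$ be any other member of $\C_9$. If $n\ge7$, then Theorem~\ref{max}(ii) gives $|M|q^{-f}<2n\,q^{-e}$. Here $e=2n^2-8n+1$ for $\SL$, $e=2n^2-14n+1$ for $\SU$, and $e=n^2-7n$ otherwise, in which case $n$ is even. So $|M|q^{-f}<\eta$.

If $n\le6$, then Theorem~\ref{max}(iv) gives $|M|=O(q^{f-1})$, except in the last two lines of Table~\ref{tab}. We show that those subgroups contain no good element $t$.

In the symmetric cube the eigenvalues of $t$ have the form $\lambda^{\pm1},\lambda^{\pm3}$. One of them is $1$, so $\lambda^3=1$ and $o(t)\le3$. But $o(t)=(q+1)/2\ge6$.

In $\Omega_8^+(q)$, let $x$ be a power of $t$ whose order is a primitive prime divisor $r$ of $q^4-1$. Its eigenvalues are $\lambda^{\pm2},\mu^{\pm2},1,1,1,1$, where $\lambda,\mu$ have order $r$ and $\lambda^2\ne\mu^{\pm2}$. An image of $x$ under triality, lifted to an element of order $r$, has the half-spin eigenvalues $\lambda^{\pm1}\mu^{\pm1}$, each occurring twice. None of these is $1$, so the image stabilises no non-singular $1$-space. Nor does it lie in a subfield subgroup over the field of order $q^{1/2}$. Indeed $q^{1/2}$ has order $8$ modulo $r$, so an element of order $r$ in such a subgroup has eight distinct eigenvalues.
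\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{irr}}

\begin{proof}[Proof of Theorem~\ref{irr}]
If $H$ is irreducible and $H\ne\Omega$, then $H$ lies in a maximal subgroup outside $\C_1$. By Theorem~\ref{max}(i) and Lemma~\ref{dec}, $p$ is at most the sum of the bounds in Lemmas~\ref{large} and~\ref{small}. These tend to $0$ as $q\to\infty$ for each fixed $n$, and as $n\to\infty$ uniformly in $q$. For $n\ge20$ they decrease in both $n$ and $q$, and at $(n,q)=(20,2)$ each is less than $2^{-80}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
After discarding finitely many groups, all with $n<20$, we may assume that $q^n>100$, that $150k^{-n}<10^{-3}$, and that $p<10^{-3}$ in every application of Theorem~\ref{irr} below.

(a) If $X=\SO^\eps$, then $t^2$ is a good element of $\Omega$ and $\langle t^2,t'^2\rangle\le H$. So we may assume that $t\in\Omega$. By Theorems~\ref{red} and~\ref{irr},
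\[
P(t)=1-p_1-p>0.288^2-0.002>1/13.
\]
In the form cases the same theorems give $P(t)>1/4$.

(b) Let $G=\Sp_{2n}(q)$ with $q$ even. Take a quadratic form on $W$ that polarises to the symplectic form. Summing it over the group $\langle t\rangle$, which has odd order, gives a $t$-invariant form with the same polarisation. Add to it a quadratic form on $U$ that polarises to the symplectic form there. The type of the latter is arbitrary. So for each sign $\eps$, the element $t$ lies in a subgroup $J=\Or^\eps_{2n}(q)$ of $G$, and it is a good element of $J_0=\Omega^\eps_{2n}(q)$.

Let $P_J$ be the probability that two random $J$-conjugates of $t$ generate $J_0$. If $n\ge4$, then $P_J>1/4$ by (a).

If $n=2$, take $\eps=-$, so that $J_0\cong\SL_2(q^2)$. We claim that every irreducible $H\le J_0$ equals $J_0$. Such an $H$ has no non-trivial normal $2$-subgroup. It is generated by two elements of odd order $q+1$ with $W\ne W'$, so it is neither cyclic nor dihedral. By Dickson's list of subgroups \cite[II.8.27]{Hu}, $H$ is therefore $\SL_2(q_0)$ for a subfield of order $q_0$, and $q_0\ge q$. The subgroups $\SL_2(q)$ form one conjugacy class and fix non-singular vectors, so they are reducible. Hence $H=J_0$, and $P_J>1/4$ by Theorem~\ref{red}.

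The irreducible group $J_0$ preserves only one quadratic form with the given polarisation, since the difference of two is the square of an invariant linear form. So $J_0$ has $|G:J|$ conjugates in $G$, and each is generated by at least $P_J|t^J|^2$ pairs from $t^G$. The factor $T$ of $C_J(t)$ in Lemma~\ref{good} lies in the corresponding factor of $C_G(t)$, and $U$ has type $-\eps$. The order formulae now give
\[
\frac{P(t)}{P_J}\ge\frac{|G:J|\,|t^J|^2}{|t^G|^2}
\ge\frac{|\Or^\eps_{2n}(q)|}{|\Or^{-\eps}_n(q)|^2}\cdot\frac{|\Sp_n(q)|^2}{|\Sp_{2n}(q)|}
=\frac{(1-\eps q^{-n/2})^2}{2(1+\eps q^{-n})}>\frac13 .
\]
Thus $P(t)>1/12$. For $n\ge4$ this bound holds for each sign $\eps$ separately.

Finally, the discarded groups contain only finitely many good elements. Any $c>0$ that is smaller than $1/13$ and than all their non-zero values $P(t)$ satisfies the last assertion.
\end{proof}

\begin{thebibliography}{99}

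\bibitem{A} M. Aschbacher, On the maximal subgroups of the finite classical groups, \emph{Invent. Math.} \textbf{76} (1984), 469--514.

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser. 407, Cambridge University Press, 2013.

\bibitem{DLLO} H. Dietrich, C. R. Leedham-Green, F. L\"ubeck and E. A. O'Brien, Constructive recognition of classical groups in even characteristic, \emph{J. Algebra} \textbf{391} (2013), 227--255.

\bibitem{GIM} S. P. Glasby, F. Ihringer and S. Mattheus, The proportion of non-degenerate complementary subspaces in classical spaces, arXiv:2207.04678.

\bibitem{GNPk} S. P. Glasby, A. C. Niemeyer and C. E. Praeger, Bipartite $q$-Kneser graphs and two-generated irreducible linear groups, \emph{Linear Algebra Appl.} (2025).

\bibitem{GNP} S. P. Glasby, A. C. Niemeyer and C. E. Praeger, The probability that two elements with large $1$-eigenspaces generate a classical group, arXiv:2603.22638 (2026).

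\bibitem{GK} C. Greene and D. J. Kleitman, Proof techniques in the theory of finite sets, in \emph{Studies in combinatorics}, MAA Stud. Math. 17, 1978, 22--79.

\bibitem{H} J. H\"as\"a, Growth of cross-characteristic representations of finite quasisimple groups of Lie type, \emph{J. Algebra} \textbf{407} (2014), 275--306.

\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{KLu} W. M. Kantor and A. Lubotzky, The probability of generating a finite classical group, \emph{Geom. Dedicata} \textbf{36} (1990), 67--87.

\bibitem{K} P. B. Kleidman, The maximal subgroups of the finite $8$-dimensional orthogonal groups $P\Omega_8^+(q)$ and of their automorphism groups, \emph{J. Algebra} \textbf{110} (1987), 173--242.

\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

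\bibitem{L} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc.} (3) \textbf{50} (1985), 426--446.

\bibitem{PSY} C. E. Praeger, \'A. Seress and \c{S}. Yal\c{c}\i nkaya, Generation of finite classical groups by pairs of elements with large fixed point spaces, arXiv:1403.2057. All references are to the version of March 2014.

\end{thebibliography}
\end{document}
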